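\documentclass[11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\ZZ{\mathbb Z}
\newcommand\QQ{\mathbb Q}
\newcommand\PP{\mathbb P}
\newcommand\cO{\mathcal O}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cN{\mathcal N}
\newcommand\fM{\mathfrak M}
\newcommand\fC{\mathfrak C}
\newcommand\Db{\mathrm D^{\mathrm b}}
\newcommand\pair[2]{\langle #1,#2\rangle}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\NS{NS}
\DeclareMathOperator\CH{CH}
\DeclareMathOperator\Br{Br}
\DeclareMathOperator\dv{div}

\begin{document}

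\title[Supersingular moduli spaces of sheaves]{Supersingular moduli spaces of sheaves\\ with arbitrary Mukai vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a supersingular K3 surface in characteristic $p>0$. Fu and Li proved that a smooth projective moduli space of sheaves on $S$, with primitive Mukai vector coprime to $p$, is unirational if $S$ is, and that its rational Chow motive is of Tate type. We strengthen both statements.

On the geometric side, we show that if $S$ has Artin invariant at most $9$, then \emph{every} irreducible component of the stack of coherent sheaves on $S$ is unirational. There is no condition on the Mukai vector, on stability or on $p$. This covers the singular moduli spaces and O'Grady's tenfolds. In Artin invariant $10$, we remove the coprimality condition from the unirationality statement of Fu and Li.

On the motivic side, we show that smooth projective moduli spaces of stable (twisted) sheaves with primitive Mukai vector have Tate motive with coefficients in $\ZZ[1/p]$, for every Artin invariant. This is never true with coefficients in $\ZZ$.
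\end{abstract}

\maketitle

\section{Introduction}

This paper studies how far the special properties of a supersingular K3 surface pass to its moduli spaces of sheaves.

\subsection{Supersingular K3 surfaces}
Let $k$ be an algebraically closed field of characteristic $p>0$. A K3 surface $S$ over $k$ is \emph{supersingular} if its Picard number is $22$. The lattice $\NS(S)$ then has discriminant $-p^{2\sigma(S)}$, where the \emph{Artin invariant} $\sigma(S)$ lies between $1$ and $10$ \cite{Ar}. The rational Chow motive of $S$ is of Tate type (\cite{Fa}, \cite[\S\,4.5]{FL}). Artin, Shioda and Rudakov--Shafarevich conjectured that $S$ is unirational. We shall use the following cases of this conjecture.

\begin{theorem}[Rudakov--Shafarevich \cite{RS}, Zou {\cite[Theorem A]{Zo}}]\label{thm:Zou}
A supersingular K3 surface $S$ is unirational if $p=2$ or if $\sigma(S)\le 9$.
\end{theorem}

\subsection{Moduli spaces of sheaves}
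Let $N(S)=\ZZ\oplus\NS(S)\oplus\ZZ$ be the algebraic Mukai lattice, with pairing $\pair{(r,c,s)}{(r',c',s')}=c\cdot c'-rs'-r's$. For $0\neq v\in N(S)$, let $\dv(v)$ be the positive generator of $\pair v{N(S)}$. One says that $v$ is \emph{coprime to $p$} if $p\nmid\dv(v)$. We write $M_H(S,v)$ for the moduli space of $H$-semistable sheaves with Mukai vector $v$. The polarization $H$ is \emph{general} if all these sheaves are stable.

Fu and Li conjectured that supersingular symplectic varieties are unirational and have very simple motives. Their first main result \cite[Theorem 1.3]{FL} concerns a primitive vector $v$ of positive rank which is coprime to $p$, with $v^2=2n-2\geq0$, and a general $H$. It says that $M_H(S,v)$ is then birational to the Hilbert scheme $S^{[n]}$, hence unirational if $S$ is, and that its rational Chow motive is of Tate type. Later, Fu--Li--Zou \cite{FLZ} treated O'Grady's sixfolds. Fu--Huang--Li \cite{FHL} extended the result on rational motives to suitably liftable varieties of the known deformation types and of dimension less than $p$, apart from some extremal cases.

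The reduction to the Hilbert scheme in \cite{FL} is made by Fourier--Mukai transforms, which preserve $\dv(v)$. It therefore cannot reach
\begin{itemize}
\item the primitive vectors with $\dv(v)=p$, which give smooth symplectic varieties of dimension $2n$ with $p\mid n-1$;
\item the non-primitive vectors, which give singular moduli spaces and, for $v=2v_0$ with $v_0^2=2$, O'Grady's tenfolds.
\end{itemize}
Moreover, rational motives say nothing about torsion cycles or about the integral Tate conjecture.

\subsection{Main results}
Our first theorem has no hypothesis on the sheaves. We call an irreducible algebraic stack \emph{unirational} if it receives a dominant morphism from a rational variety.

\begin{theorem}\label{main1}
Let $S$ be a supersingular K3 surface with $\sigma(S)\le9$. Then every irreducible component of the stack of coherent sheaves on $S$ is unirational. The same holds for the stack of complexes on $S$ without negative self-extensions.

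In particular, for every Mukai vector $v$ and every polarization $H$, all irreducible components of $M_H(S,v)$ are unirational.
\end{theorem}

For the smooth moduli spaces we can allow any Artin invariant.

\begin{theorem}\label{main2}
Let $S$ be a supersingular K3 surface. Let $v$ be any primitive Mukai vector of positive rank with $v^2=2n-2>0$, and let $H$ be general. If $S^{[n]}$ is unirational, for instance if $S$ is, then $M_H(S,v)$ is unirational.
\end{theorem}

The third result concerns algebraic cycles. It includes twisted sheaves on surfaces of Artin invariant $10$, which are excluded in \cite[\S\,5]{FL}.

\begin{theorem}\label{main3}
Let $S$ be a supersingular K3 surface and $\alpha\in\Br(S)$. Let $M$ be a smooth projective connected moduli space of stable $\alpha$-twisted sheaves with primitive Mukai vector, of dimension $2n>0$.
\begin{enumerate}[$(i)$]
\item With coefficients in $\ZZ[1/p]$, the Chow motive of $M$ is $\bigoplus_i\mathbf 1(-i)^{\oplus b_{2i}(M)}$.
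\item For all $i$ and all primes $\ell\ne p$, the cycle class map
\[\CH^i(M)\otimes\ZZ_\ell\longrightarrow H^{2i}_{\textup{\'et}}(M,\ZZ_\ell(i))\]
is an isomorphism. A fixed power of $p$ annihilates all numerically trivial classes in $\CH^*(M)$.
\item With coefficients in $\ZZ$, the Chow motive of $M$ is not of Tate type.
\end{enumerate}
\end{theorem}

We do not prove Theorem \ref{main1} for $\sigma(S)=10$. Applied to skyscraper sheaves, such an extension would settle the remaining case of the unirationality conjecture for K3 surfaces.

Here is the idea of the proof of Theorem \ref{main1}. Suppose that the generic object of a component has a filtration with no morphisms from earlier factors to later ones. By Serre duality, the component is then dominated by a tower of vector bundles over the components of the factors. Filtrations of this kind and a Fourier--Mukai transform reduce the problem to relative Jacobians $\Pic^d$ of linear systems. Among these, $\Pic^g$ is birational to a Hilbert scheme, where $g$ is the genus. We reach the other degrees by taking \emph{powers} of line bundles. Unlike a derived equivalence, this operation can change $\dv(v)$.

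Several of the tools are borrowed. The two filtration arguments of \S\,\ref{sec:gen} follow arguments for preprojective algebras, due to Baumann--Kamnitzer--Tingley \cite{BKT} and Crawley-Boevey \cite{CB} respectively. The transform along a genus one fibration is Bridgeland's \cite{Br}, and the lifting argument of \S\,\ref{subsec:noncoprime} is that of \cite{FL}. Theorem \ref{main3} uses the method of Ellingsrud--Str\o mme \cite{ES} and Markman \cite{Ma1,Ma2}, which B\"ulles \cite{Bu} applied to rational motives.

\medskip
\noindent\textbf{Conventions:} A variety is an integral quasi-projective scheme over $k$. Irreducible components carry their reduced structure. Throughout, $S$ is a supersingular K3 surface.

\section{Generalities on components of moduli stacks}\label{sec:gen}

\subsection{Preliminaries on K3 surfaces}\label{subsec:prelim}
Let $\Lambda$ be either $\NS(S)$ or $N(S)$. It is an even lattice, and
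\begin{equation}\label{eq:lattice}
p\Lambda^\vee\subset\Lambda,\qquad y^2\in2p\ZZ\quad\text{for all }y\in p\Lambda^\vee.
\end{equation}
The inclusion is due to Artin \cite{Ar}. The congruence follows from it when $p$ is odd. For $p=2$ it says that $\NS(S)$ is of type I, which is proved in \cite{RS}.

We use the following results of Mukai \cite{Mu} and others. For positive characteristic, see \cite[\S\,4.2]{FL}, \cite[\S\,3]{LO} and the appendix of \cite{MYY}. A flat family $\cF$ of sheaves on $S$ over a smooth variety defines the \emph{Mukai form}
\[\omega_\cF(a,b)=\operatorname{tr}\bigl(\kappa(a)\circ\kappa(b)\bigr)\in H^2(S,\cO_S)\simeq k\]
on tangent vectors, where $\kappa$ is the Kodaira--Spencer map. This form is additive in short exact sequences of flat families, because the trace is. The moduli space of stable sheaves with Mukai vector $v$ is smooth of dimension $v^2+2$, and its Mukai form is non-degenerate.

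Let $v=(r,c,s)$ be primitive with $v^2\ge0$. Assume that $r>0$, or that $r=0$, $c\neq 0$ is effective and $s\ne0$. Then general polarizations exist, and for those $M_H(S,v)$ is non-empty and connected. If moreover $v^2=0$ and $\dv(v)=1$, then $S'=M_H(S,v)$ is a K3 surface, and a universal sheaf induces an equivalence $\Db(S)\simeq\Db(S')$. As $N(S')\simeq N(S)$, the surface $S'$ is supersingular and $\sigma(S')=\sigma(S)$.

\subsection{Families of extensions}
Let $\fM(S)$ be the stack of perfect complexes $E$ on $S$ with $\Ext^{<0}(E,E)=0$. It is algebraic and locally of finite type \cite{Li}, and the stack of coherent sheaves is open in it. A \emph{component} will mean an irreducible component $\fC$ of $\fM(S)$. Its \emph{generic object} is an object on $S_\Omega$ representing its generic point, where $\Omega\supset k$ is algebraically closed.

A \emph{family} over a variety $B$ is a perfect complex on $S\times B$, or a finite tuple of such complexes. Negative self-extensions are allowed here.

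\begin{definition}
A family over $B$ \emph{contains} an object on $S_\Omega$ if that object is its fiber at some point of $B(\Omega)$. It is \emph{covered} by a family over $Y$ if its fiber at a general point of $B(k)$ is isomorphic to the fiber at some point of $Y(k)$.
\end{definition}

Suppose that $\fC$ is unirational, and let $E\in\fC(\Omega)$ be any object. An irreducible component of a smooth affine chart of $\fC$ gives a family which contains $E$ and dominates $\fC$. By Chevalley's theorem, it is covered by a family over a rational variety. The next lemma is a converse.

\begin{lemma}\label{lem:criterion}
Suppose that a family over a variety $B$ contains the generic object of a component $\fC$, and is covered by a family over a rational variety $Y$. Then $\fC$ is unirational.
\end{lemma}

\begin{proof}
Replace $B$ and $Y$ by the non-empty open subsets on which the negative self-extensions vanish. The closure of the image of $B$ in $\fM(S)$ contains $\fC$. By the covering assumption, so does the closure of the image of $Y$. The latter is irreducible, so it equals $\fC$.
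\end{proof}

Consider the following condition on a family of pairs $(E',E'')$ over a variety $B$:
\begin{equation}\label{eq:star}
\Ext^{<0}(E'_b,E''_b)=0\ \text{ for all }b,\quad\text{and}\quad\dim\Hom(E'_b,E''_b)\ \text{is independent of }b.
\end{equation}

\begin{lemma}\label{lem:ext}
Under condition \eqref{eq:star}, there is a vector bundle $Z_B\to B$ carrying a family of triangles $E'\to E\to E''$, such that every class in $\Ext^1(E''_b,E'_b)$ occurs over each geometric point $b$.

If the family over $B$ is covered by a family over $Y$ which also satisfies \eqref{eq:star}, then the family over $Z_B$ is covered by the one over $Z_Y$.
\end{lemma}

\begin{proof}
Let $\pi\colon S\times B\to B$ be the projection. By Serre duality, $\Ext^i(E''_b,E'_b)$ vanishes for $i>2$ and has constant dimension for $i=2$. So $R\pi_*R\mathcal Hom(E'',E')$ is represented by a bounded complex of vector bundles $\cdots\to V^1\xrightarrow{d}V^2\to0$ in which $d$ has constant rank. As $B$ is reduced, $Z_B=\ker d$ is a subbundle. Its fiber at $b$ surjects onto $\Ext^1(E''_b,E'_b)$. The tautological section over $Z_B$ gives a morphism $E''\to E'[1]$ on $S\times Z_B$, which we complete to a triangle. The last assertion holds because all extension classes occur.
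\end{proof}

When the families are tuples with further entries, we carry these along by pull-back. The covering assertion remains true, for the same reason.

\subsection{Filtrations of the generic object}

\begin{proposition}\label{prop:filtration}
Suppose that the generic object $E$ of a component $\fC$ is built from triangles
\[F_{i-1}\to F_i\to E_i\quad(1\le i\le s),\qquad F_0=0,\quad F_s=E,\]
where the $E_i$ are shifts of sheaves and $\Ext^{\le0}(E_i,E_j)=0$ for $i<j$. If each $E_i$ lies on a unirational component, then $\fC$ is unirational.
\end{proposition}

\begin{proof}
Taking products, we find a family of $s$-tuples over a variety $B$ which contains $(E_1,\dots,E_s)$ and is covered by a family over a rational variety $Y$. Shrink $B$ and $Y$ to the open subsets on which the stated vanishing holds. For any such tuple, and any iterated extension $F$ of its first $j-1$ entries, there are no extensions of degree $\le0$ from $F$ to the $j$-th entry. So we can apply Lemma \ref{lem:ext} for $j=2,\dots,s$ in turn. We obtain a tower of vector bundles over $B$ whose family contains $E$. It is covered by the family on the corresponding tower over $Y$, which is a rational variety. Lemma \ref{lem:criterion} concludes the proof.
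\end{proof}

Self-extensions need a separate argument.

\begin{proposition}\label{prop:selfext}
Suppose that the generic object $E$ of a component $\fC$ is an iterated extension of copies of one stable sheaf $G$. If $G$ lies on a unirational component, then $\fC$ is unirational.
\end{proposition}

\begin{proof}
The sheaf $G$ is a simple object of the abelian category of semistable sheaves with its reduced Hilbert polynomial. Put $E_0=E$ and $a_j=\dim\Hom(E_j,G)$, and define $E_{j+1}$ by the canonical exact sequence
\[0\to E_{j+1}\to E_j\to G^{\oplus a_j}\to0.\]
Then $E_s=0$ for some $s$. By descending induction on $j$, we construct families of pairs of sheaves $(F,G')$ over varieties $B_j$ and $Y_j$ such that
\begin{itemize}
\item $\dim\Hom(F,G')=a_j$ at every point of $B_j$ and of $Y_j$;
\item the family over $B_j$ contains $(E_j,G)$ and is covered by the family over $Y_j$;
\item $Y_j$ is rational.
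\end{itemize}
For $j=s$, take $F=0$ and use the hypothesis on $G$. Given the families for $j+1$, apply Lemma \ref{lem:ext} to $(F,G'^{\oplus a_j})$. Each resulting extension $\widetilde F$ surjects onto $G'^{\oplus a_j}$, so $\dim\Hom(\widetilde F,G')\ge a_j$. Equality is therefore an open condition. It holds for $(E_j,G)$ and depends only on the isomorphism class of the pair. The open subsets it defines are the required $B_j$ and $Y_j$. Finally, apply Lemma \ref{lem:criterion} to $B_0$ and $Y_0$.
\end{proof}

\section{Moduli spaces of torsion sheaves}

In this section the Artin invariant of $S$ is arbitrary.

\subsection{Relating Jacobians to Hilbert schemes}
Let $|L|$ be a complete linear system on $S$ which contains an integral curve of arithmetic genus $g=L^2/2+1\ge1$. For such a curve $C$ there is an exact sequence
\begin{equation}\label{eq:adjunction}
0\to H^0(S,\cO_S)\to H^0(S,L)\to H^0(C,\omega_C)\to0,
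\end{equation}
so $\dim|L|=g$. Let $J^d$ be the relative Picard scheme of degree $d$ of the integral members of $|L|$. It is smooth and irreducible of dimension $2g$.

\begin{lemma}\label{lem:gcd}
For every $d\in\ZZ$ there are an integer $m\ne0$ and a class $D\in\NS(S)$ with $d=mg+D\cdot L$.
\end{lemma}

\begin{proof}
Let $\delta>0$ generate $L\cdot\NS(S)$. It suffices to show that $\gcd(g,\delta)=1$. Since $\delta$ divides $L^2=2g-2$, we only need to see that $g$ is odd when $\delta$ is even. If $p$ is odd, then $\NS(S)$ is unimodular at $2$, so $L$ is divisible by $2$ and $4\mid L^2$. If $p=2$, then $L\in2\NS(S)^\vee$, and $4\mid L^2$ by \eqref{eq:lattice}.
\end{proof}

\begin{proposition}\label{prop:Jac}
Let $d\in\ZZ$.
\begin{enumerate}[$(i)$]
\item If $S^{[g]}$ is unirational, then so is $J^d$.
\item If $S$ is unirational, then so is the stack of pairs $(C,A)$, where $C\in|L|$ is integral and $A$ is a line bundle of degree $d$ on $C$.
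\end{enumerate}
\end{proposition}

\begin{proof}
Recall that $J^g$ is birational to $S^{[g]}$ (\emph{cf.}~\cite{Be}). Indeed, a general line bundle of degree $g$ on $C$ is $\cO_C(Z)$ for a unique set $Z$ of $g$ smooth points. It satisfies $H^0(\omega_C(-Z))=0$, so by \eqref{eq:adjunction} the curve $C$ is the only member of $|L|$ through $Z$.

With $m$ and $D$ as in Lemma \ref{lem:gcd}, consider
\[\phi\colon J^g\to J^d,\qquad(C,A)\mapsto\bigl(C,A^{\otimes m}\otimes\cO_C(D)\bigr).\]
This map is dominant if the general curve in $|L|$ is smooth. To treat all cases, let $K$ be the function field of $|L|$. Over the perfect closure of $K$, the group $J^0_K$ has a split unipotent subgroup $U$ with semiabelian quotient. For some power $q$ of $p$, the subgroup $U$ is defined over $K'=K^{1/q}$ and is an affine space over $K'$. Multiplication by $m$ is surjective on a semiabelian variety. Hence
\[J^g_{K'}\times_{K'}U\to J^d_{K'},\qquad(A,u)\mapsto\phi(A)\otimes u,\]
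is surjective. The function field of $J^g_{K'}$ is contained in $k(S^{[g]})^{1/q}$. We obtain an embedding
\[k(J^d)\subset k(S^{[g]})^{1/q}(t_1,\dots,t_e),\qquad e=\dim U.\]
The field of $q$-th roots of a purely transcendental extension of $k$ is again purely transcendental. This proves $(i)$.

Over the larger field $k(S^g)^{1/q}(t_1,\dots,t_e)$ the curve has a smooth rational point. So the corresponding point of $J^d$ is represented by a line bundle, which proves $(ii)$.
\end{proof}

\subsection{The support of the generic sheaf}
The following well-known fact holds in every characteristic.

\begin{lemma}\label{lem:isotropic}
Let $\cF$ be a flat family of sheaves over a smooth variety $Z$. If all its members are supported set-theoretically on one integral curve $C\subset S$, then $\omega_\cF=0$.
\end{lemma}

\begin{proof}
We may shrink $Z$, so all sheaves below can be assumed flat over $Z$. Filtering by powers of the ideal of $C$ and using additivity, we reduce to the case of a sheaf on $C\times Z$. Let $\nu\colon\widetilde C\times Z\to C\times Z$ be the normalization. The kernel and cokernel of $\cF\to\nu_*\nu^*\cF$ are supported over the singular points of $C$. They are filtered by constant families of skyscraper sheaves, so their forms vanish. The Kodaira--Spencer classes of $\nu_*\nu^*\cF$ are direct images of extension classes on $\widetilde C$. Their products vanish, since $\Ext^2$ vanishes for coherent sheaves on a smooth curve.
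\end{proof}

\begin{proposition}\label{prop:torsion}
Assume that $S$ is unirational. Then every component which contains a torsion sheaf is unirational.
\end{proposition}

\begin{proof}
The generic object $E$ of such a component $\fC$ is a torsion sheaf, which we may assume non-zero. Fix a polarization $H$. We argue by induction, first on the dimension of $E$ and then on its multiplicity, that is, the leading coefficient of its Hilbert polynomial.

\smallskip
\noindent\textbf{Step 1.} We reduce to the case where $E$ is stable with irreducible support.

If $E$ is not pure, apply Proposition \ref{prop:filtration} to its maximal zero-dimensional subsheaf. Since purity is an open condition, this reduces us to components with pure generic object of the same multiplicity.

If $E$ is pure but not semistable, Proposition \ref{prop:filtration} applies to its Harder--Narasimhan filtration, whose factors have smaller multiplicity.

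If $E$ is semistable, choose a stable subsheaf $G$ with the same reduced Hilbert polynomial. Let $E'\subset E$ be maximal among the subsheaves which are iterated extensions of $G$. Then $\Hom(G,E/E')=0$, hence $\Hom(E',E/E')=0$. If $E'\ne E$, we conclude by Proposition \ref{prop:filtration} and induction. If $E'=E\ne G$, we conclude by Proposition \ref{prop:selfext} and induction.

So let $E$ be stable. If it has dimension zero, it is a skyscraper sheaf and $S$ dominates $\fC$. If its support is a reducible curve, let $E'$ be the subsheaf of sections supported on one irreducible component. Then $\Hom(E',E/E')=0$, and Proposition \ref{prop:filtration} applies once more.

\smallskip
\noindent\textbf{Step 2.} Now $E$ is stable with Fitting support $aC$, where $C\subset S_\Omega$ is an integral curve. Its moduli space has dimension $a^2C^2+2$. If $C^2=-2$, this dimension must be zero, and a point dominates $\fC$. Assume from now on that $C^2\ge0$. We claim that $E$ is a vector bundle on $C$.

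Let $T$ be the component of the moduli space of stable sheaves which corresponds to $\fC$. The image of the Fitting support map $T\to|aC|$ consists of divisors $aC'$ with $C'\in|C|$, so it has dimension at most $C^2/2+1$. By Lemma \ref{lem:isotropic}, the smooth locus of a general fiber, taken with its reduced structure, is isotropic. So this fiber has dimension at most $\frac12\dim T$. Therefore
\[a^2C^2/2+1\le C^2/2+1.\]
If $C^2>0$, this gives $a=1$, and $E$ is an $\cO_C$-module. If $C^2=0$, then $C$ is a fiber of the morphism to $\PP^1$ defined by $|C|$. A local parameter on $\PP^1$ acts on $E$ as a nilpotent endomorphism, which is zero because $E$ is simple. Again $E$ is an $\cO_C$-module.

A torsion-free sheaf on an integral curve with planar singularities is a specialization of vector bundles (\cite{AIK} in rank one, \cite{Re} in general). The generic point of $\fC$ has no proper generization in $\fM(S)$. Hence $E$ is itself locally free on $C$.

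\smallskip
\noindent\textbf{Step 3.} For $t\gg0$ the bundle $E(tH)$ is globally generated. Then $a-1$ general sections give an exact sequence
\[0\to\cO_C^{\oplus(a-1)}\to E(tH)\to A\to0,\]
where $A$ is a line bundle on $C$ of degree $d>C^2$. By Proposition \ref{prop:Jac} $(ii)$, a family of pairs containing $(C,A)$ is covered by such a family over a rational variety. On both families $h^0(A)$ is constant, since $d>2g-2$. So the pairs $(\cO_C^{\oplus(a-1)},A)$ satisfy \eqref{eq:star}. After twisting back by $-tH$, Lemmas \ref{lem:ext} and \ref{lem:criterion} show that $\fC$ is unirational.
\end{proof}

\section{Moduli spaces of sheaves of positive rank}

\subsection{Proof of Theorem \ref{main1}}
Assume that $\sigma(S)\le9$. The discriminant group of $\NS(S)$ needs at most $18$ generators, so $\NS(S)$ contains a hyperbolic plane \cite[Corollary 1.13.5]{Ni}. After reflections in $(-2)$-curves and a change of sign, one of its isotropic generators $F$ is nef. It defines an elliptic or quasi-elliptic fibration $S\to\PP^1$ (see \cite[Chapters 2 and 8]{Hu}), and there is a divisor $D$ with $D\cdot F=1$.

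Let $E$ be the generic object of a component $\fC$.

\smallskip
\noindent\textbf{Step 1.} The truncations of $E$ have factors $\mathcal H^i(E)[-i]$, which satisfy the vanishing condition of Proposition \ref{prop:filtration}. So it suffices to treat the components which contain a sheaf. We do this by induction on the rank. Rank zero is settled by Theorem \ref{thm:Zou} and Proposition \ref{prop:torsion}.

Let $E$ be a sheaf of positive rank. Applying Proposition \ref{prop:filtration} to its torsion subsheaf, we reduce to components with torsion-free generic object of the same rank. Suppose that $E$ is torsion-free but not semistable on the generic fiber of $S_\Omega\to\PP^1_\Omega$. Extend the Harder--Narasimhan filtration on that fiber to a filtration of $E$ by saturated subsheaves. Its factors $E_i$ are torsion-free of smaller rank. For $i<j$, a morphism $E_i\to E_j$ vanishes on the generic fiber, so it is zero. In this case we conclude by Proposition \ref{prop:filtration} and induction.

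\smallskip
\noindent\textbf{Step 2.} It remains to treat the case where $E$ is torsion-free and semistable on the generic fiber. Semistability is open and invariant under field extension \cite[\S\S\,1.3 and 2.3]{HL}. So $E$ is locally free along a general fiber $F_u$, and $E|_{F_u}$ is semistable. Write its slope as $b/a$, with $a>0$ and $\gcd(a,b)=1$. Twisting by a line bundle, we may assume that $b\ne0$.

The vector $w=(0,aF,b)$ is isotropic. Its pairings with $(0,D,0)$ and $(1,0,0)$ are $a$ and $-b$, so $\dv(w)=1$. By \S\,\ref{subsec:prelim}, for a general polarization $H$ the surface $S'=M_H(S,w)$ is a supersingular K3 surface with $\sigma(S')\le9$. Moreover, there is a Fourier--Mukai equivalence $\Phi\colon\Db(S)\to\Db(S')$ such that the derived fiber of $\Phi(E)$ at a point $[G]$ is $R\Hom(G,E)$.

Each sheaf $G$ parametrized by $S'$ is simple and supported on fibers, so it is a sheaf on a single scheme-theoretic fiber. Every fiber occurs, because $\Phi$ kills no skyscraper sheaf. As $S'$ is a surface, a general fiber $F_u$ carries infinitely many of the sheaves $G$, and they are stable of slope $b/a$ on $F_u$. Choose one which is not a Jordan--H\"older factor of $E|_{F_u}$. The complex
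\[R\Hom(E,G)=R\Gamma\bigl(F_u,(E|_{F_u})^\vee\otimes G\bigr)\]
has $H^0=0$ and Euler characteristic zero, so it vanishes. By Serre duality, $\Phi(E)$ vanishes near $[G]$. Hence all cohomology sheaves of $\Phi(E)$ are torsion.

\smallskip
\noindent\textbf{Step 3.} The equivalence $\Phi$ induces an isomorphism $\fM(S)\simeq\fM(S')$. It takes $\fC$ to a component with generic object $\Phi(E)$. The surface $S'$ is unirational by Theorem \ref{thm:Zou}. By Proposition \ref{prop:torsion}, the cohomology sheaves of $\Phi(E)$ lie on unirational components. Proposition \ref{prop:filtration} now shows that $\fC$ is unirational.

Finally, the stack of $H$-semistable sheaves with Mukai vector $v$ is open in $\fM(S)$ and surjects onto $M_H(S,v)$. So each irreducible component of $M_H(S,v)$ is dominated by a rational variety.\qed

\begin{remark}
Let $p$ be odd, $\sigma(S)\le8$ and $\alpha\in\Br(S)$. By \cite[Theorem 5.7]{FL}, the twisted surface $(S,\alpha)$ is derived equivalent to a supersingular K3 surface $S'$, and $\sigma(S')\le\sigma(S)+1$ by \cite{BL}. The $\alpha$-twisted sheaves then form an open substack of $\fM(S')$. So all irreducible components of the stack of $\alpha$-twisted sheaves are unirational as well.
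\end{remark}

\subsection{Mukai vectors which are not coprime to $p$}\label{subsec:noncoprime}
In Artin invariant $10$, no genus one fibration has a section, and the preceding argument does not apply. For primitive vectors we can use a transform of positive rank instead. Write $N=N(S)$.

\begin{lemma}\label{lem:f}
Let $v\in N$ be primitive with $v^2>0$ and $p\mid\dv(v)$. Then there is a vector $f\in N$ of positive rank with $f^2=0$, $\pair fv=0$ and $\dv(f)=1$.
\end{lemma}

\begin{proof}
Since $v$ is primitive, there is $y\in pN^\vee\subset N$ with $\pair yv=p$. The map
\[\rho\colon N\to v^\perp,\qquad\rho(x)=x-\frac{\pair xv}p\,y,\]
is integral. By \eqref{eq:lattice}, it preserves the quadratic form $x^2/2$ modulo $p$. Put $e_1=(1,0,0)$ and $e_2=(0,0,1)$. Then $\rho(e_1+te_2)^2/2\equiv-t\pmod p$ as polynomials in $t$. By Hensel's lemma, $\rho(e_1+te_2)$ is isotropic for some $t\in\ZZ_p$. Its pairing with $e_2$ is a $p$-adic unit.

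The lattice $v^\perp$ is indefinite of rank $23$. Its isotropic quadric therefore has a rational point and satisfies weak approximation. So we can find a primitive isotropic $f\in v^\perp$ of non-zero rank with $p\nmid\dv(f)$. Since $N^\vee/N$ is killed by $p$, we get $\dv(f)=1$. Change the sign of $f$ if necessary.
\end{proof}

\begin{proposition}\label{prop:rankzero}
Let $v$ be as in Lemma \ref{lem:f} and of positive rank, and let $H$ be general. Then $M_H(S,v)$ is birational to $M_{H'}(S',(0,L,s))$, where $S'$ is a Fourier--Mukai partner of $S$, the polarization $H'$ is general, and $L\in p\NS(S')^\vee$ is nef with $L^2=v^2$.
\end{proposition}

\begin{proof}
We use three known results.
\begin{enumerate}[(a)]
\item A K3 surface, together with at most ten line bundles of which one is ample, lifts to a discrete valuation ring of characteristic zero (\cite[Appendix A]{LO}, \cite[Proposition 4.2]{FL}). This may require enlarging $k$, which does not affect the statement.
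\item In characteristic zero, consider two smooth projective moduli spaces of stable sheaves on K3 surfaces, with primitive Mukai vectors of positive square. If a derived equivalence takes one vector to the other, the two spaces are birational \cite[Corollary 1.3]{BM}.
\item Consider two smooth projective families over a discrete valuation ring whose special fibers are not ruled. If the generic fibers are birational, so are the special fibers \cite[Theorem 1]{MM}. This applies to special fibers with trivial canonical bundle.
\end{enumerate}

Take $f$ from Lemma \ref{lem:f}, a vector $f'$ with $\pair f{f'}=1$, and a polarization $H_0$ which is general for $f$. Put $S'=M_{H_0}(S,f)$. Normalize the universal sheaf by requiring its determinant line bundle associated with $f'$ to be trivial. The resulting equivalence sends $f$ to the class of a point, so it sends $v$ to a vector of rank zero. Composing with a shift and with the twist by a line bundle $D'$ on $S'$, we get an equivalence $\Phi$ with
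\[\Phi(v)=(0,L,s),\qquad L\text{ effective},\qquad s\ne0.\]
As $\Phi$ acts by an isometry, $L^2=v^2$ and $L\in p\NS(S')^\vee$. Let $H'$ be general for $(0,L,s)$.

By (a), lift $S$ together with $H$, $H_0$ and the N\'eron--Severi components of the five vectors
\[v,\quad f,\quad f',\quad\Phi^{-1}(0,D',0),\quad\Phi^{-1}(0,H',0).\]
The relative moduli space for $f$ is a lift of $S'$, and it carries a normalized universal sheaf. The five vectors are classes of perfect complexes on the lift of $S$. Taking determinants of their transforms shows that $D'$, $H'$ and $L$ lift. Hence $\Phi$ lifts too. The relative moduli spaces for $v$ and for $(0,L,s)$ are smooth and projective, and their geometric generic fibers are birational by (b). After a finite base change, (c) shows that their special fibers are birational.

If $L$ is not nef, choose a $(-2)$-curve $C\subset S'$ with $L\cdot C<0$. The spherical twist in $\cO_C(-1)$ sends $(0,L,s)$ to $(0,L+(L\cdot C)C,s)$. Lift $S'$ together with $L$, $C$ and general polarizations for the two vectors. Then (b) and (c) show again that the two moduli spaces are birational. The new class is effective, lies in $p\NS(S')^\vee$, and has smaller degree with respect to a fixed polarization. After finitely many such steps it is nef.
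\end{proof}

\subsection{Proof of Theorem \ref{main2}}
If $v$ is coprime to $p$, then $M_H(S,v)$ is birational to $S^{[n]}$ by \cite[Theorem 1.3]{FL}. Otherwise, we replace it by the irreducible variety $M'=M_{H'}(S',(0,L,s))$ of Proposition \ref{prop:rankzero}.

If $p=2$, then $S'$ is unirational by Theorem \ref{thm:Zou}, so $M'$ is unirational by Proposition \ref{prop:torsion}.

Let $p$ be odd. A supersingular K3 surface is then its only Fourier--Mukai partner \cite[Theorem 1.1]{LO}, so $S'\simeq S$. By Saint-Donat \cite{SD}, a nef and big linear system $|L|$ contains an integral curve unless $L\cdot F=1$ for some genus one pencil $|F|$. This exception cannot occur, because $L\in p\NS(S')^\vee$. The curves in $|L|$ have genus $n$, and $J^{s+n-1}$ is a dense open subset of $M'$. It is unirational by Proposition \ref{prop:Jac} $(i)$.\qed

\section{Algebraic cycles with integral coefficients}

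Put $R=\ZZ[1/p]$. A class in $\CH^*(X\times Y)_R$ is called \emph{decomposable} if it is an $R$-linear combination of exterior products. For smooth $X$ and $Y$, these classes form a graded subring.

\subsection{A K\"unneth formula for the surface}
Let $X$ be a smooth variety and $q$ a power of $p$. The $k$-linear Frobenius morphism $X^{(1/q)}\to X$ is finite and flat of degree $q^{\dim X}$. Pull-back along it kills $\Br(X)[q]$, because the absolute Frobenius acts on $\Br(X)$ as multiplication by $p$.

\begin{lemma}\label{lem:Kunneth}
Let $\alpha\in\Br(S)$ and let $Y$ be a smooth projective variety. Then the exterior product
\[K_0(S,\alpha)_R\otimes_RK_0(Y)_R\longrightarrow K_0(S\times Y,\alpha)_R\]
is surjective. Moreover, the Euler pairing on the numerical Grothendieck group of $(S,\alpha)$ is perfect over $R$.
\end{lemma}

\begin{proof}
First let $\alpha=0$. The second assertion is then a consequence of \eqref{eq:lattice}. Choose a point $o\in S$, a basis $(D_i)$ of $\NS(S)$ and the dual basis $(D_i^\vee)$ of $\NS(S)_R$. The class
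\[\Delta_S-o\times S-S\times o-\sum_iD_i^\vee\times D_i\in\CH^2(S\times S)_R\]
is numerically trivial. It is therefore torsion, since the rational motive of $S$ is of Tate type. For $\ell\ne p$, the $\ell$-primary torsion of $\CH^2(S\times S)$ injects into $H^3_{\textup{\'et}}(S\times S,\QQ_\ell/\ZZ_\ell(2))$, by the Merkurjev--Suslin theorem (see \cite{CSS}). This group is zero, because the $\ZZ_\ell$-cohomology of $S$ is torsion-free and concentrated in even degrees. So $\Delta_S$ is decomposable.

Composing with $\Delta_S$ shows that every class in $\CH^*(S\times Y)_R$ is decomposable. Chow groups surject onto the graded pieces of the filtration of $K_0$ by dimension of support, compatibly with exterior products. This gives the first assertion.

Now let $\alpha$ be arbitrary. Since the Picard number of $S$ equals $b_2(S)$, the class $\alpha$ is killed by a power $q$ of $p$. The direct image of a twisted line bundle under $S^{(1/q)}\to S$ is an $\alpha$-twisted vector bundle $G$ of rank $q^2$. The class $u=[G^\vee\otimes G]$ is $q^4$ plus a nilpotent element, so it is a unit in $K_0(S)_R$. Hence tensoring with $G$ identifies the untwisted and twisted Grothendieck groups over $R$. As $\chi(G\otimes x,G\otimes y)=\chi(x,uy)$, both assertions follow from the untwisted case.
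\end{proof}

\subsection{The diagonal of the moduli space}
Let $M$ be as in Theorem \ref{main3}, with Mukai vector $v$, and put $m=2n$. Let $\beta\in\Br(M)$ be the obstruction to the existence of a universal sheaf. For any class $w$ on $(S,\alpha)$, the associated determinant line bundle on $M$ is twisted by $\chi(w,v)\beta$. So $\chi(w,v)\beta=0$. Since $v$ is primitive, Lemma \ref{lem:Kunneth} shows that $\beta$ is killed by a power of $p$.

For a family $\cE$ of $\alpha$-twisted sheaves over a smooth projective variety $Y$, put
\[x(\cE)=-[R\pi_*R\mathcal Hom(\cE_1,\cE_2)]\in K_0(Y\times Y).\]
Here $\cE_1,\cE_2$ are the two pull-backs of $\cE$ to $S\times Y\times Y$, and $\pi$ is the projection to $Y\times Y$. Let $P\to M$ be a Brauer--Severi scheme of class $\beta$. There is a universal family $\cE_P$ on $S\times P$.

\begin{lemma}[Markman {\cite[Theorem 1 and Lemma 4]{Ma1}}, \cite{Ma2}]\label{lem:Markman}
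The class $x=x(\cE_P)$ has rank $m-2$. In $\CH^*(P\times P)$ we have $c_{m-1}(x)=0$ and $c_m(x)=[P\times_MP]$.
\end{lemma}

\begin{proof}
We recall Markman's argument, since we need it with integral coefficients and in characteristic $p$. The subvariety $Z=P\times_MP$ is smooth of codimension $m$. Represent $R\pi_*R\mathcal Hom(\cE_1,\cE_2)$ by vector bundles $V^0\xrightarrow aV^1\xrightarrow bV^2$. Outside $Z$, its only cohomology is a vector bundle of rank $m-2$ in degree one. So $c_{m-1}(x)=0$.

Along $Z$, the identity of a sheaf extends to a first order deformation of the pair exactly when the two Kodaira--Spencer classes agree. Together with Serre duality, this shows that $\operatorname{coker}b$ and $\operatorname{coker}a^\vee$ are mutually dual line bundles $\cN$ and $\cN^\vee$ on the reduced scheme $Z$.

Let $\tau$ be the blow-up of $Z$, with exceptional divisor $D$. The cokernels of $\tau^*b$ and $\tau^*a^\vee$ are line bundles on $D$. Hence $\ker\tau^*b$ and the saturation of $\operatorname{im}\tau^*a$ are subbundles. Their quotient $W$ is a vector bundle of rank $m-2$, and
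\[\tau^*x=[W]+[\cN\otimes\cO_D(D)]-[\cN\otimes\cO_D].\]
Expand $c_m(W)=0$ by Riemann--Roch without denominators, and apply $\tau_*$. A term on $D$ with a factor of positive degree pulled back from $Z$ contributes nothing, for dimension reasons. So we may compute as if $\cN$ were trivial. The difference of the last two classes then has total Chern class $1-D^2$, and we get
\[0=c_m(x)+\tau_*D^m=c_m(x)-[Z],\]
because $m$ is even.
\end{proof}

\begin{proposition}\label{prop:diagonal}
The class $\Delta_M\in\CH^m(M\times M)_R$ is decomposable.
\end{proposition}

\begin{proof}
Let $q$ be a power of $p$ which kills $\beta$, and let $\varphi\colon M'=M^{(1/q)}\to M$ be the Frobenius morphism. There is a family $\cE'$ on $S\times M'$ with classifying map $\varphi$. We claim that
\begin{equation}\label{eq:diag}
(\varphi\times\varphi)^*\Delta_M=c_m(x(\cE')).
\end{equation}
Indeed, $P'=P\times_MM'$ is a projective bundle over $M'$, so we may check this on $P'\times P'$. On $S\times P'$ the pull-backs of $\cE'$ and $\cE_P$ differ by a line bundle from $P'$. For a class $x$ of rank $m-2$ and a line bundle $A$, one has $c_m(x\otimes A)=c_m(x)-c_{m-1}(x)c_1(A)$. So \eqref{eq:diag} follows from Lemma \ref{lem:Markman}.

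By Lemma \ref{lem:Kunneth}, there is an integer $e\ge0$ with $p^e[\cE']=\sum_ia_i\boxtimes b_i$, where $a_i\in K_0(S,\alpha)$ and $b_i\in K_0(M')$. Hence
\[p^{2e}x(\cE')=-\sum_{i,j}\chi(a_i,a_j)\,b_i^\vee\boxtimes b_j.\]
The Chern classes of a tensor product are integral polynomials in those of the factors. So the total Chern class $c(x(\cE'))^{p^{2e}}=1+\gamma$ is decomposable. In the nilpotent ideal $\CH^{>0}(M'\times M')_R$ we can extract $p$-power roots uniquely by the binomial series:
\[c(x(\cE'))=\sum_{j\ge0}\binom{p^{-2e}}j\gamma^j.\]
The coefficients lie in $\ZZ_\ell$ for every $\ell\ne p$, hence in $R$. Therefore $c_m(x(\cE'))$ is decomposable. Pushing \eqref{eq:diag} forward by $\varphi\times\varphi$, we find that $q^{2m}\Delta_M$ is decomposable.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
By Proposition \ref{prop:diagonal}, the identity of the motive of $M$ over $R$ factors through a finite direct sum of Tate motives. There are no non-zero morphisms between Tate motives of different twists, and $R$ is a principal ideal domain. So every direct summand of such a sum is again a sum of Tate motives. Its $\ell$-adic realization gives the multiplicities in $(i)$, and also the isomorphism in $(ii)$.

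For some integer $e$ we have $p^e\Delta_M=\sum_iy_i\times z_i$ in the integral Chow group. Every class $c\in\CH^*(M)$ then satisfies $p^ec=\sum_i\deg(c\cdot y_i)\,z_i$. This proves the rest of $(ii)$.

If the integral motive of $M$ were of Tate type, then $\CH_0(M)$ would be universally trivial. By Totaro \cite[Lemma 2.2]{To}, this would force $H^0(M,\Omega^i_M)=0$ for all $i>0$. But the canonical bundle of $M$ is trivial, as $M$ carries Mukai's symplectic form. This proves $(iii)$.\qed

\end{document}
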